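\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rem}[defn]{Remark}
\numberwithin{equation}{section}

\newcommand{\en}{E$_0$}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}

\title[Extendable \en-semigroups on injective factors]{Classification of extendable \en-semigroups on injective factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L55; Secondary 46L40, 46L36, 46L53}
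\keywords{\en-semigroup, cocycle conjugacy, injective factor, Rokhlin property, flow of weights, CCR flow}

\begin{document}

\begin{abstract}
We classify, up to cocycle conjugacy, the extendable \en-semigroups on injective factors whose relative commutants are not of type I. The complete invariant is the continuous tensor product formed by the relative commutants, together with its action on the flow of weights. No invariant state is assumed. We also show that every continuous tensor product of factors comes from an \en-semigroup. On the injective III$_1$ factor these results give a bijection, parallel to Arveson's bijection for $B(H)$. The main step is to prove that such semigroups always have the Rokhlin property. As an application we classify the Toeplitz CCR flows on the III$_1$ factor whose symbols are square integrable perturbations of a constant matrix.
\end{abstract}

\maketitle

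\section{Introduction}

An \en-semigroup is a $\sigma$-weakly continuous one-parameter semigroup of normal unital $*$-endomorphisms of a von Neumann algebra. These semigroups model irreversible quantum dynamics. The main problem about them, which goes back to Powers \cite{P}, is their classification up to cocycle conjugacy.

For type I factors, Arveson reduced this problem to one about continuous tensor products. He proved that an \en-semigroup on $B(H)$ is determined up to cocycle conjugacy by its product system of Hilbert spaces, and that every product system occurs (see \cite{Ar}). Most later work on type I factors rests on these two theorems.

On other factors there is also a complete invariant, the product system of Hilbert bimodules (\cite{Al}, \cite{MS2}, \cite{Sk2}). It encodes the endomorphisms themselves up to inner perturbation, and in practice semigroups are compared through smaller invariants. Margetts and Srinivasan introduced several of these in \cite{MS1}, among them the super product system and the $C^*$-semiflow. In \cite{MS2} they found uncountably many cocycle conjugacy classes on the hyperfinite factors of types II$_\infty$ and III$_\lambda$, $0<\lambda\le1$. Further examples are in \cite{BM}. These results tell semigroups apart. To our knowledge there has been no general theorem in the opposite direction, producing a cocycle conjugacy on such a factor from an isomorphism of local invariants. Arveson's argument uses that automorphisms of $B(H)$ are inner, and this fails there.

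In this paper we prove analogues of both of Arveson's theorems for injective factors. We work with the semigroups $\alpha$ for which the factor splits as
$$M=A_t\ot\alpha_t(M),\qquad A_t=\alpha_t(M)'\cap M.$$
These are exactly the canonically extendable semigroups of \cite{MS2}, also studied in \cite{ABS}, \cite{BISS} and \cite{BM}. They include all \en-semigroups on type I factors and the CCR flows on type III factors. The factors $A_t$ satisfy $A_{s+t}\cong A_s\ot A_t$, and we call this system the tensor semiflow of $\alpha$. Our main result, Theorem \ref{main}, is the following.

\medskip
{\it On an injective factor, an extendable \en-semigroup whose relative commutants are not of type I is determined up to cocycle conjugacy by its tensor semiflow and by the maps which the splittings induce on the flow of weights.}
\medskip

For type III$_1$ the second invariant is absent, and for types II$_\infty$ and III$_\lambda$, $0<\lambda<1$, it amounts to one real parameter. Type III$_0$ is included.

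The closest earlier work concerns flows, that is, one-parameter automorphism groups. Masuda and Tomatsu \cite{MT} classified flows having the Rokhlin property of Kishimoto \cite{Ki}. Deciding which flows have that property is hard; on the hyperfinite II$_1$ factor it was done only recently, by Houdayer and Marrakchi \cite{HM}. For our semigroups it turns out to be automatic.

The paper is arranged as follows. Section 2 contains notation and standard facts. In Section 3 we define tensor semiflows, and show that an isomorphism between them yields a cocycle of automorphisms comparing the two semigroups.

In Section 4 we prove the Rokhlin property. The difficulty is that a central sequence in $A_t$ may oscillate arbitrarily fast under $\alpha$, and that there may be no invariant state. We remove the oscillation by taking absolute values of Fourier coefficients, recombine these with random signs, and then apply the central limit theorem.

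In Section 5 we show that a cocycle of approximately inner automorphisms is cohomologous to an inner one. This is the analogue of the main theorem of \cite{MT}, and the idea of averaging a cocycle over a Rokhlin tower is taken from \cite{Ki} and \cite{MT}. In place of their intertwining argument we use Baire category. The classification follows in Section 6.

In Section 7 we realise every tensor semiflow by an \en-semigroup. As in Skeide's proof of Arveson's existence theorem \cite{Sk1}, we average over partitions of the half-line; ours are chosen at random, so as to obtain a factor. In Section 8 we apply the classification to Toeplitz CCR flows. These were constructed in \cite{MS2} and classified there for constant symbols.

Our results say nothing about non-extendable semigroups, such as the Clifford and CAR flows. The exclusion of type I relative commutants is necessary (Remark \ref{typeI}). We determine the full range of the invariant only for type III$_1$.

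\section{Preliminaries}

{\bf Notations:} Von Neumann algebras have separable preduals, $\ot$ is their spatial tensor product, and inner products are linear in the second variable. We fix a free ultrafilter $\omega$ on $\N$. A factor $M$ always acts in standard form on a Hilbert space $H$, with conjugation $J$. For $x\in M$, $\eta\in H$ and $u$ in the unitary group $U(M)$, put
$$\eta x=Jx^*J\eta,\qquad [x,\eta]=x\eta-\eta x,\qquad \hat u=uJuJ.$$
Fix a dense sequence $(\eta_j)_{j\geq1}$ in the unit sphere of $H$. For $X\in B(H)$ let $\nu(X)=\sum_j2^{-j}\ip{\eta_j}{X\eta_j}$ and $\|X\|_\nu=\nu(X^*X)^{1/2}$. This norm gives the strong topology on bounded sets, and is invariant under left multiplication by unitaries.

The canonical implementation identifies the Polish group $\Aut(M)$ with a closed subgroup of $U(H)$, and sends $\Ad u$ to $\hat u$ \cite{Ha}. We write $G$ for the closure of $\{\hat u:u\in U(M)\}$. It consists of the implementations of the approximately inner automorphisms.

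A bounded sequence $(x_n)$ in $M$ is \emph{centralizing} if $\|[x_n,\eta]\|\to0$ for all $\eta\in H$. The sequences which are centralizing along $\omega$, modulo those tending $*$-strongly to $0$ along $\omega$, form a von Neumann algebra $M_\omega$. If $(x_n)$ represents $x\in M_\omega$, then $x_n$ converges $\sigma$-weakly along $\omega$ to a scalar $\tau(x)$, and $\tau$ is a faithful normal tracial state. Unitaries of $M_\omega$ lift to sequences of unitaries. See \cite[Chapter XIV]{Ta}.

\begin{defn}
An \en-semigroup on $M$ is a semigroup $(\alpha_t)_{t\ge0}$ of normal unital $*$-endomorphisms, continuous in the point $\sigma$-weak topology, with $\alpha_0=\id$ and $\alpha_t(M)\ne M$ for $t>0$. An $\alpha$-cocycle is a strongly continuous family $u_t\in U(M)$ with $u_{s+t}=u_s\alpha_s(u_t)$. An \en-semigroup $\beta$ on $N$ is cocycle conjugate to $\alpha$ if
\begin{equation}\label{cc}
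\beta_t=\Theta\circ\Ad u_t\circ\alpha_t\circ\Theta^{-1}\qquad(t\ge0)
\end{equation}
for some $\alpha$-cocycle $u$ and some isomorphism $\Theta:M\to N$.
\end{defn}

The next three lemmas are well known.

\begin{lem}\label{cont}
Let $(\beta_t)_{t\ge0}$ be a semigroup of injective normal unital endomorphisms of a von Neumann algebra $N$, with $\beta_0=\id$. If $t\mapsto\varphi(\beta_t(x))$ is Borel for all $x\in N$ and $\varphi\in N_*$, then $t\mapsto\varphi\circ\beta_t$ is norm continuous. In particular, if a bounded sequence $x_n$ tends strongly to $0$, then so does $\beta_t(x_n)$, uniformly on bounded intervals of $t$.
\end{lem}

\begin{proof}
The predual semigroup is weakly measurable on a separable space, hence strongly continuous for $t>0$ \cite[Section 10.2]{HP}. Every $\varphi$ has the form $\psi\circ\beta_1$, which gives continuity at $0$. The last assertion holds because $\{\varphi\circ\beta_t:t\le T\}$ is norm compact.
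\end{proof}

\begin{lem}\label{sections}
Let $(A_t)_{0<t\le T}$ be an increasing family of von Neumann subalgebras of $N$. There are Borel maps $a_j:(0,T]\to N$, $j\in\N$, such that $\{a_j(t)\}_j$ is $\sigma$-weakly dense in the unit ball of $A_t$ for each $t$.
\end{lem}

\begin{proof}
For $\varphi\in N_*$ the function $t\mapsto\|\varphi|_{A_t}\|$ is monotone, hence Borel. So Effros' selection theorem \cite{Ef} applies.
\end{proof}

\begin{lem}\label{lip}
Let $x,y\in M$ and $\eta\in H$.
\begin{itemize}
\item[(i)] If $x,y$ are self-adjoint and $f:\R\to\R$ is $1$-Lipschitz, then $\|f(x)\eta-\eta f(y)\|\le\|x\eta-\eta y\|$.
\item[(ii)] In general, $\big\|\,|x|\eta-\eta|y|\,\big\|^2\le\|x\eta-\eta y\|^2+\|x^*\eta-\eta y^*\|^2$.
\end{itemize}
\end{lem}

\begin{proof}
Left multiplication by $x$ and right multiplication by $y$ commute, so (i) follows from the spectral theorem. For (ii), apply (i) in $M_2(M)$ to $f(t)=|t|$, the vector $\mathrm{diag}(\eta,\eta)$, and the elements $\left(\begin{smallmatrix}0&x^*\\x&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&y^*\\y&0\end{smallmatrix}\right)$.
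\end{proof}

\begin{defn}
An \en-semigroup $\alpha$ on $M$ is extendable if there is an \en-semigroup $\sigma$ on $B(H)$ with $\sigma_t(x)=\alpha_t(x)$ and $\sigma_t(JxJ)=J\alpha_t(x)J$ for all $x\in M$.
\end{defn}

This is called canonical extendability in \cite{MS2} and modular extendability in \cite{BM}. The extension $\sigma$ is unique, since $M\vee M'=B(H)$. For equi-modular semigroups the following criterion is proved in \cite{BISS}.

\begin{prop}\label{split}
Put $A_t=\alpha_t(M)'\cap M$. Then $\alpha$ is extendable if and only if, for every $t>0$, the map $a\ot x\mapsto a\alpha_t(x)$ extends to an isomorphism
$$\theta_t^\alpha:A_t\ot M\to M.$$
\end{prop}

\begin{proof}
Suppose $\sigma$ exists. Choose a unitary $V:H\to K\ot H$ with $V\sigma_t(X)V^*=1\ot X$, and let $N=VMV^*$. Then $1\ot M\subseteq N$ and $1\ot M'\subseteq N'$, so $1\ot M\subseteq N\subseteq B(K)\ot M$. The splitting theorem of Ge and Kadison \cite{GK} says that such an algebra has the form $N=A\ot M$ when $M$ is a factor. Clearly $A\ot1=VA_tV^*$.

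Conversely, $\theta_t^\alpha$ is implemented by a unitary $V_t:L^2(A_t)\ot H\to H$ which intertwines the conjugations. Put $\sigma_t(X)=V_t(1\ot X)V_t^*$. It takes the required values on $M$ and $M'$, so $\sigma$ is a semigroup. The map $t\mapsto\sigma_t(X)$ is continuous for $X$ in the span of $MM'$. By Kaplansky's theorem it is Borel for all $X$, and Lemma \ref{cont} applies.
\end{proof}

For extendable $\alpha$ we have $\sigma_t(\hat u)=\widehat{\alpha_t(u)}$, so $\sigma_t(G)\subseteq G$. Also $[\alpha_t(x),\eta]=\sigma_t(x-Jx^*J)\eta$. Hence, by Lemma \ref{cont},
\begin{equation}\label{unif}
\sup_{t\le T}\|[\alpha_t(x_n),\eta]\|\to0\quad\text{for every centralizing sequence }(x_n).
\end{equation}
The same holds along $\omega$. In particular each $\alpha_t$ induces a trace preserving endomorphism of $M_\omega$.

\section{Tensor semiflows}

\begin{defn}
A tensor semiflow is an increasing family of factors $A_t\neq\C$, $t>0$, with normal unital inclusions, together with a semigroup $(\alpha_s)_{s\geq0}$ of unital $*$-endomorphisms of $\A=\bigcup_tA_t$, with $\alpha_0=\id$, such that
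\begin{itemize}
\item[(i)] $a\ot b\mapsto a\alpha_s(b)$ extends to an isomorphism $A_s\ot A_t\to A_{s+t}$;
\item[(ii)] for $a\in A_t$ and $T>0$, the map $[0,T]\ni s\mapsto\alpha_s(a)\in A_{t+T}$ is $\sigma$-weakly continuous.
\end{itemize}
An isomorphism onto another tensor semiflow $(B_t,\beta)$ is a $*$-isomorphism $\kappa$ of the unions with $\kappa(A_t)=B_t$ and $\kappa\circ\alpha_s=\beta_s\circ\kappa$.
\end{defn}

We write $A_{s,t}=\alpha_s(A_{t-s})$. By (i), if one $A_t$ is of type I, then all of them are.

If $\alpha$ is an extendable \en-semigroup, its relative commutants form a tensor semiflow, because $M=A_s\ot\alpha_s(A_t)\ot\alpha_{s+t}(M)$. This is the $C^*$-semiflow of \cite{MS1} with its filtration retained; for type I factors that notion is due to Floricel. It is a cocycle conjugacy invariant. Indeed, given (\ref{cc}), the cocycle identity shows that the maps $\Theta\circ\Ad u_t|_{A_t}$ fit together into an isomorphism $\kappa$, and
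\begin{equation}\label{nec}
\theta_t^\beta\circ(\kappa\ot\Theta)=\Theta\circ\Ad u_t\circ\theta_t^\alpha.
\end{equation}

Conversely, let $\alpha$ and $\beta$ be extendable \en-semigroups on the same factor $M$, and let $\kappa$ be an isomorphism of their tensor semiflows. Define the \emph{comparison automorphisms} of $M$ by $\gamma_0=\id$ and
$$\gamma_t=\theta_t^\beta\circ(\kappa\ot\id)\circ(\theta_t^\alpha)^{-1},\qquad\text{that is,}\qquad\gamma_t(a\alpha_t(x))=\kappa(a)\beta_t(x).$$
Thus $\beta_t=\gamma_t\circ\alpha_t$. Evaluating on $a\alpha_s(b)\alpha_{s+t}(x)$, with $a\in A_s$ and $b\in A_t$, gives
\begin{equation}\label{gammacoc}
\gamma_{s+t}=\gamma_s\circ\theta_s^\alpha\circ(\id\ot\gamma_t)\circ(\theta_s^\alpha)^{-1}.
\end{equation}

Let $Z(\alpha)$ be the space of $\alpha$-cocycles, and let $\overline Z(\alpha)$ be the space of $\sigma$-cocycles with values in $G$. Both are Polish for uniform convergence in $\|\cdot\|_\nu$ on bounded intervals, and $u\mapsto\hat u$ maps the first continuously into the second.

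\begin{lem}\label{compare}
The map $t\mapsto\gamma_t$ is Borel. If every $\gamma_t$ is approximately inner, then their canonical implementations $\Gamma_t$ form an element of $\overline Z(\alpha)$.
\end{lem}

\begin{proof}
Take $a_j(t)\in A_t$, $t\leq T$, from Lemma \ref{sections}, and a $\sigma$-weakly total sequence $(x_k)$ in $M$. Then $\gamma_t$ is the unique automorphism $\gamma$ with
$$\gamma\big(a_j(t)\alpha_t(x_k)\big)=\kappa(a_j(t))\beta_t(x_k)\qquad\text{for all }j,k.$$
So $t\mapsto\gamma_t$ has Borel graph, and is therefore Borel \cite[14.12]{Ke}.

If $\gamma_t=\lim\Ad u_n$, then $\theta_s^\alpha(\id\ot\gamma_t)(\theta_s^\alpha)^{-1}=\lim\Ad\alpha_s(u_n)$, which is implemented by $\sigma_s(\Gamma_t)$. Hence (\ref{gammacoc}) reads $\Gamma_{s+t}=\Gamma_s\sigma_s(\Gamma_t)$. Continuity follows from Lemma \ref{cont}, applied to the semigroup $\Ad\mathrm{diag}(1,\Gamma_t)\circ(\id\ot\sigma_t)$ on $M_2(B(H))$.
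\end{proof}

\section{The Rokhlin property}

\begin{defn}
An extendable \en-semigroup $\alpha$ has the Rokhlin property if there are arbitrarily small $p>0$ for which some centralizing sequence of unitaries $(z_n)$ satisfies
$$\sup_{t\le T}\|\alpha_t(z_n)-e^{-ipt}z_n\|_\nu\to0\qquad\text{for every }T>0.$$
We call $(z_n)$ a Rokhlin sequence of period $2\pi/p$.
\end{defn}

A factor is McDuff if it absorbs the hyperfinite II$_1$ factor tensorially.

\begin{thm}\label{rokhlin}
Let $\alpha$ be an extendable \en-semigroup on a factor $M$. If some $A_t$ is McDuff, then $\alpha$ has the Rokhlin property.
\end{thm}

Rescaling time, we assume that $A_1$ is McDuff. Then $A_1$ contains a centralizing sequence of unitaries $(a_n)$ tending weakly to $0$. It is also centralizing in $M\cong A_1\ot M$. We first turn it into a nontrivial sequence on which $\alpha$ acts equicontinuously.

\begin{lem}\label{equi}
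There is a centralizing sequence $(b_n)$ of $M$, consisting of self-adjoint elements of $A_5$, and a constant $C_0$ such that $\|\alpha_r(b_n)-b_n\|\le C_0r$ for all $n$ and $r$. Its class $b\in M_\omega$ satisfies $\tau(b)=0$ and $b\ne0$.
\end{lem}

\begin{proof}
We write $a=a_n$, and $o(1)$ refers to $n\to\infty$. For a unit vector $\eta$ put
$$\delta(\eta)=\sup_{s\le3}\|[\alpha_s(a),\eta]\|^2.$$
This is $o(1)$ by (\ref{unif}). As $a$ is unitary, it is unchanged when $a$ is replaced by $a^*$.

Identify $M$ with $A_2\ot A_2\ot M$ through $x\ot y\ot z\mapsto x\alpha_2(y)\alpha_4(z)$. Let $\psi$ be a faithful normal state on $A_2$, given by a vector $\zeta$ in the positive cone. Put $\xi=\zeta\ot\zeta\ot\zeta'$, where $\zeta'$ is a unit vector in the positive cone of $M$. Let $\varphi$ be the state given by $\xi$, and put
$$d(x)=\|(x-\varphi(x))\xi\|=\mathrm{dist}(x\xi,\C\xi).$$

For $k\in\Z$ and $c\in\{0,\pm1,\pm i\}$ define
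$$X_k=\int_0^1e^{-\pi iks}\alpha_s(a)\,ds\in A_2,\qquad Y_{k,c}=|X_k+c\,\alpha_2(X_k)|\in A_4.$$
We use Parseval's identity $\sum_k\|\int_0^2e^{-\pi iks}g(s)ds\|^2=2\int_0^2\|g(s)\|^2ds$ for $H$-valued $g$, and the identity $\sum_c\|\eta+c\eta'\|^2=5\|\eta\|^2+4\|\eta'\|^2$. They give
\begin{equation}\label{squares}
\sum_kX_k^*X_k=2,\qquad\sum_{k,c}Y_{k,c}^2=18.
\end{equation}

\emph{Step 1: For $0\le r\le1$ and every unit vector $\eta$,}
\begin{equation}\label{step1}
\sum_{k,c}\|\alpha_r(Y_{k,c})\eta-\eta Y_{k,c}\|^2\le72r+36\,\delta(\eta).
\end{equation}

We have $\alpha_r(X_k)=e^{\pi ikr}X_k^{(r)}$, where $X_k^{(r)}=\int_r^{1+r}e^{-\pi iks}\alpha_s(a)ds$. The phase disappears in the absolute value, so
$$\alpha_r(Y_{k,c})=|X_k^{(r)}+c\,\alpha_2(X_k^{(r)})|.$$
Parseval's identity for $g(s)=1_{[r,1+r]}(s)\alpha_s(a)\eta-1_{[0,1]}(s)\eta\alpha_s(a)$ gives
$$\sum_k\|X_k^{(r)}\eta-\eta X_k\|^2\le4r+2\delta(\eta).$$
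The same bound holds when $X_k^{(r)}$ and $X_k$ are replaced by their images under $\alpha_2$, and also for the adjoints. Now Lemma \ref{lip}(ii) bounds the left side of (\ref{step1}) by $2\cdot9\cdot(4r+2\delta(\eta))$.

\emph{Step 2: For large $n$, the sum $D=\sum_{k,c}d(Y_{k,c})^2$ exceeds $1/20$.}

Fix $k$ and write $X=X_k$, $X'=\alpha_2(X)$, $Y_c=Y_{k,c}$. For a contraction $w\in M$, right multiplication by $w$ commutes with $M$, so polarisation gives
$$\ip{X\xi}{X'\xi w}=\frac14\sum_{c\ne0}\bar c\,\ip{Y_c\xi}{Y_c\xi w}.$$
Replacing $Y_c$ by the scalar $\varphi(Y_c)$ changes the corresponding inner product by at most $2d(Y_c)\|Y_c\xi\|$. Hence there is a number $\mu$, independent of $w$, with
$$|\ip{X\xi}{X'\xi w}-\mu\ip{\xi}{\xi w}|\le e_k:=\frac12\sum_{c\ne0}d(Y_c)\|Y_c\xi\|.$$
Since $\ip{X\xi}{X'\xi}=|\psi(X)|^2$, the case $w=1$ gives $|\mu|\le|\psi(X)|^2+e_k$. Therefore
$$|\ip{X\xi}{X'\xi w}|\le|\psi(X)|^2+2e_k\quad\text{for every contraction }w.$$

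Let $X=v|X|$ be the polar decomposition and take $w=v\alpha_2(v^*)$. The left side becomes $|\ip{\zeta v}{X\zeta}|^2$. Moreover
$$\ip{\zeta v}{X\zeta}=\ip{X^*\zeta}{\zeta v^*},\qquad\ip{\zeta X^*}{\zeta v^*}=\psi(|X|),\qquad\|[X^*,\zeta]\|=\|[X,\xi]\|.$$
So $\psi(|X|)\le|\ip{\zeta v}{X\zeta}|+\|[X,\xi]\|$, and
$$\|X\xi\|^2=d(Y_0)^2+\psi(|X|)^2\le d(Y_0)^2+4e_k+2|\psi(X)|^2+2\|[X,\xi]\|^2.$$

Now sum over $k$. The left side sums to $2$. By Parseval's identity,
$$\sum_k|\psi(X_k)|^2=2\int_0^1|\psi(\alpha_s(a))|^2ds=o(1),\qquad\sum_k\|[X_k,\xi]\|^2\le2\delta(\xi)=o(1).$$
Since $\sum_k\sum_{c\ne0}\|Y_{k,c}\xi\|^2=16$, the Cauchy--Schwarz inequality gives $\sum_k4e_k\le8\sqrt D$. Thus $2\le D+8\sqrt D+o(1)$, which proves Step 2.

\emph{Step 3: Random signs.}

Choose a finite set $I$ of indices $(k,c)$ with $\sum_{j\in I}d(Y_j)^2\ge1/25$. Let $y=\sum_{j\in I}\varepsilon_jY_j$, where the $\varepsilon_j$ are independent uniform signs. Then $\E\,d(y)^2\ge1/25$. Expanding over pairings, as in the noncommutative Khintchine inequality, and using (\ref{squares}),
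$$\E\,\varphi(y^4)\le\varphi\Big(\big(\sum_jY_j^2\big)^2\Big)+2\sum_{j,l}\|Y_jY_l\xi\|^2\le3\cdot18^2.$$

For constants $K>0$ and $0<h\le1$, let $f(t)=\max(-K,\min(t,K))$ and put
$$g=f(y),\qquad\tilde g=\frac1h\int_0^h\alpha_r(g)\,dr\in A_5.$$
Since $|t-f(t)|\le t^2/K$, we have $\E\|(y-g)\xi\|^2\le3\cdot18^2/K^2$. By Lemma \ref{lip}(i), the orthogonality of the signs and (\ref{step1}),
$$\E\|\tilde g\xi-\xi g\|^2\le72h+36\,\delta(\xi),\qquad\E\|[g,\eta]\|^2\le36\,\delta(\eta).$$
Also $\mathrm{dist}(\xi g,\C\xi)=d(g)$, because $J\xi=\xi$. So we can fix $K$ and $h$, independently of $n$, such that $\E\,d(\tilde g)^2\ge1/100$ for all large $n$.

As $d(\tilde g)\le K$, the probability that $d(\tilde g)\ge1/20$ is bounded below independently of $n$. On the other hand $\E\sum_j2^{-j}\|[g,\eta_j]\|^2=o(1)$. By Markov's inequality we can choose the signs for each large $n$ so that $d(\tilde g_n)\ge1/20$ and $(g_n)$ is centralizing. By (\ref{unif}), $(\tilde g_n)$ is centralizing too. Finally $\|\alpha_r(\tilde g_n)-\tilde g_n\|\le2Kr/h$, so $b_n=\tilde g_n-\varphi(\tilde g_n)$ has the required properties.
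\end{proof}

\begin{proof}[Proof of Theorem \ref{rokhlin}]
Say that an element of $M_\omega$ is supported in $[s,t]$ if it is represented by a sequence in $A_{s,t}$. Elements supported in intervals with disjoint interiors commute. They are also independent for $\tau$, because $\tau$ may be computed with any normal state of $M$, in particular with a product state.

Take $b$ from Lemma \ref{equi} and let $B=\sup_n\|b_n\|$. The function $C(r)=\tau(b\alpha_{|r|}(b))$ is continuous, nonzero at $0$, and zero for $|r|\ge5$. So $S(p)=\int_\R C(r)e^{ipr}dr$ is a nonzero entire function. Moreover
\begin{equation}\label{spec}
S(p)=\lim_{\ell\to\infty}\frac1\ell\Big\|\int_0^\ell e^{ipt}\alpha_t(b)\,dt\Big\|_2^2\ge0\qquad(p\in\R).
\end{equation}
Hence there are arbitrarily small $p>0$ with $S(p)>0$. Fix one, and fix $T>0$ and $0<\varepsilon<1$.

Choose $0<\delta<\varepsilon$ such that $5\delta+\mathbb P(|\mathcal N|\le\sqrt\delta)<\varepsilon$ for every centred Gaussian variable $\mathcal N$ of variance at least $S(p)/4$. Next choose $\ell\in(2\pi/p)\N$ so large that $\ell\ge10$, $5B/\sqrt\ell\le\delta$, and
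$$Q=\int_0^{\ell-5}e^{ipt}\alpha_t(b)\,dt\qquad\text{satisfies}\qquad\|Q\|_2^2\ge\ell S(p)/2.$$
The last condition can be met by (\ref{spec}). For $m\in\N$ put
$$X=\frac1{\sqrt{m\ell}}\int_0^{m\ell}e^{ipt}\alpha_t(b)\,dt,\qquad X'=\frac1{\sqrt{m\ell}}\sum_{j=0}^{m-1}\alpha_{j\ell}(Q).$$
The difference $X-X'$ is the sum of $m$ independent centred terms, each of norm at most $5B/\sqrt{m\ell}$. So $\|X-X'\|_2\le\delta$.

The elements $\alpha_{j\ell}(Q)$ are centred, identically distributed and supported in the intervals $[j\ell,(j+1)\ell]$. Hence $\|[X'^*,X']\|_2=O(m^{-1/2})$. By the classical central limit theorem, either the real or the imaginary part of $X'$, call it $x$, converges in law as $m\to\infty$ to a centred Gaussian of variance at least $S(p)/4$. Put $q=1_{[-\sqrt\delta,\sqrt\delta]}(x)$, and fix $m$ so large that
$$\tau(q)+5\delta<\varepsilon,\qquad\|[X'^*,X']\|_2\le\delta^2,\qquad\frac{2TB}{\delta^2\sqrt{m\ell}}<\varepsilon.$$

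Let $e=1_{[0,\delta]}(|X|)$. Then $\|X'e\|_2\le2\delta$. Since $x^2\le X'^*X'-\frac12[X'^*,X']$, we get $\|xe\|_2^2\le5\delta^2$. As $1-q\le x^2/\delta$, it follows that $\tau(e)\le\tau(q)+5\delta<\varepsilon$. Now put
$$y=X(X^*X+\delta^4)^{-1/2},$$
and write $y=z|y|$ with $z$ a unitary of the finite algebra $M_\omega$. On the range of $1-e$ we have $0\le1-|y|\le\delta^2$, so $\|z-y\|_2^2\le2\varepsilon$.

Define $X_n$ and $y_n$ by the same formulas from $b_n$. They represent $X$ and $y$, and
$$\|\alpha_t(X_n)-e^{-ipt}X_n\|\le2tB/\sqrt{m\ell}.$$
The function $F(s)=s(s^2+\delta^4)^{-1/2}$ has a positive definite derivative, so it is operator Lipschitz with constant $F'(0)=\delta^{-2}$. Applying $F$ to self-adjoint $2\times2$ matrices as in Lemma \ref{lip} gives
$$\|\alpha_t(y_n)-e^{-ipt}y_n\|\le\varepsilon\qquad(t\le T,\ n\in\N).$$
Lift $z$ to unitaries $z_n$. Since $\{\nu\circ\alpha_t:t\le T\}$ is norm compact in $M_*$,
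$$\lim_\omega\sup_{t\le T}\|\alpha_t(z_n-y_n)\|_\nu=\|z-y\|_2.$$
Therefore $\lim_\omega\sup_{t\le T}\|\alpha_t(z_n)-e^{-ipt}z_n\|_\nu\le\varepsilon+2\sqrt{2\varepsilon}$. As $T$ and $\varepsilon$ were arbitrary, a diagonal argument gives a Rokhlin sequence of period $2\pi/p$.
\end{proof}

\section{Approximately inner cocycles}

Throughout this section $\alpha$ is extendable and has the Rokhlin property. Given a Rokhlin sequence of period $L=2\pi/p$, let $\mathbb T=\R/L\Z$, identified with $[0,L)$, and let $\int_{\mathbb T}$ denote the normalised integral.

Call $w:\mathbb T\to U(M)$ \emph{admissible} if $w=e^{ih}$, where $h(s)=\sum_ke^{ikps}h_k$ is a self-adjoint trigonometric polynomial with coefficients in $M$. Every Borel map $\mathbb T\to U(M)$ is a limit in measure of admissible ones. To see this, approximate it by a step function, take a bounded logarithm, and use Fej\'er means. Consequently every Borel map $\mathbb T\to G$ is a limit in measure of maps $\hat w$ with $w$ admissible.

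\begin{lem}\label{average}
For admissible $w$ there are unitaries $W_n\in M$ such that, for all $T>0$, $u\in Z(\alpha)$ and $\Gamma\in\overline Z(\alpha)$,
\begin{align}
\lim_\omega\|\hat W_n-1\|_\nu^2&=\int_{\mathbb T}\|\hat w(s)-1\|_\nu^2\,ds,\label{a}\\
\lim_\omega\sup_{t\le T}\|u_t\alpha_t(W_n)-W_n\|_\nu^2&\le\sup_{t\le T}\int_{\mathbb T}\|u_t\alpha_t(w(s-t))-w(s)\|_\nu^2\,ds,\label{b}\\
\lim_\omega\sup_{t\le T}\|\sigma_t(\hat W_n)^*-\hat W_n^*\Gamma_t\|_\nu^2&\le\sup_{t\le T}\int_{\mathbb T}\|\sigma_t(\hat w(s-t))^*-\hat w(s)^*\Gamma_t\|_\nu^2\,ds.\label{c}
\end{align}
\end{lem}

\begin{proof}
Let $(z_n)$ be the Rokhlin sequence and put $\chi(s)=e^{ips}$. Its class $z\in M_\omega$ satisfies $\alpha_t(z)=e^{-ipt}z$, so $\tau(z^k)=0$ for $k\ne0$. Hence there is an isometry $\iota$ from $L^2(\mathbb T,H)$ into the ultrapower $H^\omega$, given by
$$\iota(\chi^k\eta)=(z_n^k\eta)_n=(\eta z_n^k)_n.$$
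The two expressions agree because $(z_n)$ is centralizing. They show that $\iota$ intertwines the conjugations induced by $J$.

Say that a bounded sequence $X=(X_n)$ in $B(H)$ has \emph{symbol} $f\in L^\infty(\mathbb T)\ot B(H)$ if $X\iota=\iota f$ and $X^*\iota=\iota f^*$. The pairs $(X,f)$ form a $C^*$-algebra, which is closed under $(X,f)\mapsto(JXJ,JfJ)$. The sequence $(z_n)$ has symbol $\chi$. A bounded sequence in $M$ converging $*$-strongly along $\omega$ to $x$ has the constant symbol $x$, as one sees from the second expression for $\iota$.

Put $W_n=\exp(i\,\mathrm{Re}\sum_kz_n^kh_k)$. It has symbol $w$, so $(\hat W_n)$ has symbol $\hat w$. Let $t_n\in[0,T]$ and $t=\lim_\omega t_n$. By (\ref{unif}), the sequence $\alpha_{t_n}(z_n)-e^{-ipt}z_n$ is centralizing. It tends to $0$ strongly along $\omega$, hence $*$-strongly. So $\alpha_{t_n}(z_n)$ has symbol $\chi(\cdot-t)$. It follows that $\alpha_{t_n}(W_n)$ has symbol $\alpha_t(w(\cdot-t))$, and $\sigma_{t_n}(\hat W_n)$ has symbol $\sigma_t(\hat w(\cdot-t))$.

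Now choose $t_n$ where the supremum in (\ref{b}) or (\ref{c}) is attained. Apply these symbols to the constant vectors $\eta_j$ and $\Gamma_t\eta_j$, and sum with the weights $2^{-j}$. This gives all three assertions.
\end{proof}

The right sides of (\ref{a})--(\ref{c}) make sense with any Borel maps into $U(M)$ or $G$ in place of $w$ or $\hat w$. They are continuous for convergence in measure, by Lemma \ref{cont} and the compactness of $\{\Gamma_t\eta_j:t\le T\}$.

Define a continuous map
$$\Pi_\alpha:G\times Z(\alpha)\to\overline Z(\alpha),\qquad\Pi_\alpha(V,u)_t=V\hat u_t\,\sigma_t(V)^*.$$

\begin{lem}\label{dense}
The set $\{\hat u:u\in Z(\alpha)\}$ is dense in $\overline Z(\alpha)$.
\end{lem}

\begin{proof}
Let $\Gamma\in\overline Z(\alpha)$ and $T,\varepsilon>0$. Take a period $L>T$ with $4T/L<\varepsilon^2$. Substitute $\Gamma_s$, $0\le s<L$, for $\hat w(s)$ on the right of (\ref{c}). The integrand vanishes for $s\ge t$, because $\Gamma_s=\Gamma_t\sigma_t(\Gamma_{s-t})$. So the value is at most $4T/L$.

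Hence the right side of (\ref{c}) is less than $\varepsilon^2$ for some admissible $w$. For a suitable $W=W_n$ we get $\sup_{t\le T}\|\hat W\sigma_t(\hat W)^*-\Gamma_t\|_\nu<\varepsilon$. Take $u_t=W\alpha_t(W)^*$.
\end{proof}

\begin{lem}\label{open}
If $O$ is a nonempty open subset of $G\times Z(\alpha)$, then the closure of $\Pi_\alpha(O)$ has nonempty interior.
\end{lem}

\begin{proof}
First suppose that $O$ contains $(1,1)$. Then for some $T,\varepsilon>0$ it contains all $(V,v)$ with $\|V-1\|_\nu<\varepsilon$ and $\sup_{t\le T}\|v_t-1\|_\nu<\varepsilon$. Take a period $L>T$ with $4T/L<\varepsilon^2$, and consider the nonempty open set
$$\mathcal W=\{\Gamma\in\overline Z(\alpha):\sup_{s\le L}\|\Gamma_s-1\|_\nu<\varepsilon\}.$$
Let $u\in Z(\alpha)$ satisfy $\hat u\in\mathcal W$. For $w(s)=u_s$, $0\le s<L$, the right side of (\ref{a}) is less than $\varepsilon^2$. By the cocycle identity, the right side of (\ref{b}) is at most $4T/L<\varepsilon^2$. Approximating $w$ by admissible maps, we find $W\in U(M)$ such that $(\hat W,v)\in O$, where $v_t=W^*u_t\alpha_t(W)$. Thus $\hat u=\Pi_\alpha(\hat W,v)\in\Pi_\alpha(O)$. By Lemma \ref{dense}, $\Pi_\alpha(O)$ is dense in $\mathcal W$.

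In general let $(V,u)\in O$, and put $\alpha'_t=\Ad u_t\circ\alpha_t$. This semigroup has the extension $\Ad\hat u_t\circ\sigma_t$. It has the same Rokhlin sequences as $\alpha$, by (\ref{unif}). The maps
$$(V',v)\mapsto(VV',vu),\qquad\Lambda\mapsto\big(V\Lambda_t\hat u_t\sigma_t(V)^*\big)_{t\ge0}$$
are homeomorphisms $G\times Z(\alpha')\to G\times Z(\alpha)$ and $\overline Z(\alpha')\to\overline Z(\alpha)$. They carry $\Pi_{\alpha'}$ to $\Pi_\alpha$, so the first case applies.
\end{proof}

\begin{thm}\label{cohom}
Let $\alpha$ and $\beta$ be extendable \en-semigroups on a factor $M$, both with the Rokhlin property. If $\beta_t=\Ad\Gamma_t\circ\alpha_t$ for some $\Gamma\in\overline Z(\alpha)$, then $\alpha$ and $\beta$ are cocycle conjugate, and $\Theta$ in (\ref{cc}) can be taken approximately inner.
\end{thm}

\begin{proof}
We claim that the range of $\Pi_\alpha$ is comeagre; the argument is the usual one for category preserving maps (see \cite[Appendix A]{MeT}). The range is analytic, so it has the Baire property. If it were not comeagre, its intersection with some nonempty open set $\mathcal W$ would be covered by closed nowhere dense sets $F_1,F_2,\dots$. The open set $\Pi_\alpha^{-1}(\mathcal W)$ is nonempty by Lemma \ref{dense}. By Baire's theorem some $\Pi_\alpha^{-1}(F_j)$ then has interior, which contradicts Lemma \ref{open}.

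Likewise the range of $\Pi_\beta$ is comeagre in $\overline Z(\beta)$. The extension of $\beta$ is $\Ad\Gamma_t\circ\sigma_t$, so $\Lambda\mapsto\Lambda\Gamma$ is a homeomorphism $\overline Z(\beta)\to\overline Z(\alpha)$. Two comeagre sets meet, and hence
$$\Pi_\alpha(V,u)_t=\Pi_\beta(V',u')_t\,\Gamma_t\qquad(t\geq0)$$
for some $V,V'\in G$, $u\in Z(\alpha)$ and $u'\in Z(\beta)$. Conjugating $\alpha_t(x)$ by both sides gives
$$V\,(\Ad u_t\circ\alpha_t)(V^*xV)\,V^*=V'\,(\Ad u'_t\circ\beta_t)(V'^*xV')\,V'^*\qquad(x\in M).$$
So (\ref{cc}) holds with $\Theta=\Ad(V'^*V)$ and the cocycle $\Theta^{-1}(u_t'^*)u_t$.
\end{proof}

\section{\en-semigroups on injective factors}

For a factor $P$ let $F(P)$ be its flow of weights, that is, the centre of its continuous core with the dual action \cite{CT}. An isomorphism $\pi:P\to Q$ induces an isomorphism $F(\pi):F(P)\to F(Q)$. For an automorphism this is the Connes--Takesaki module, and it is trivial for inner automorphisms.

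We use the following facts about injective factors. Those not of type I are McDuff, and there is only one of each of the types II$_1$, II$_\infty$ and III$_\lambda$, $0<\lambda\le1$ (see \cite[Chapters XVI and XVIII]{Ta}). An automorphism of an injective factor is approximately inner if and only if its module is trivial. This is due to Connes \cite{Co} for type II, and is \cite[Theorem 1]{KST} for type III.

\begin{thm}\label{main}
Let $\alpha$ and $\beta$ be extendable \en-semigroups on injective factors $M$ and $N$, whose relative commutants are not of type I. They are cocycle conjugate if and only if there are an isomorphism $\kappa$ of their tensor semiflows and an isomorphism $\Theta:M\to N$ such that
\begin{equation}\label{modcond}
F\big(\theta_t^\beta\circ(\kappa\ot\Theta)\big)=F\big(\Theta\circ\theta_t^\alpha\big)\qquad\text{for all }t>0.
\end{equation}
\end{thm}

\begin{proof}
Necessity follows from (\ref{nec}). For sufficiency, replace $\beta$ by $\Theta^{-1}\beta\Theta$, so that $M=N$ and $\Theta=\id$. Then (\ref{modcond}) says that the comparison automorphisms $\gamma_t$ have trivial module, so they are approximately inner. By Lemma \ref{compare}, $\beta_t=\Ad\Gamma_t\circ\alpha_t$ with $\Gamma\in\overline Z(\alpha)$.

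The relative commutants are tensor factors of $M$, hence injective, and hence McDuff. By Theorem \ref{rokhlin} both semigroups have the Rokhlin property. Now apply Theorem \ref{cohom}.
\end{proof}

Condition (\ref{modcond}) involves $\Theta$ only through $F(\Theta)$. Indeed, if $\gamma\in\Aut(M)$ has trivial module, then $\id\ot\gamma$ is approximately inner.

\begin{cor}\label{three1}
On the injective factor of type III$_1$, two extendable \en-semigroups whose relative commutants are not of type I are cocycle conjugate if and only if their tensor semiflows are isomorphic. In particular such a semigroup $\alpha$ is cocycle conjugate to $\alpha\ot\rho$ for every flow $\rho$ on an injective factor.
\end{cor}

\begin{proof}
The flow of weights is trivial, so (\ref{modcond}) is void. The semigroup $\alpha\ot\rho$ acts on an injective III$_1$ factor and has the same tensor semiflow as $\alpha$.
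\end{proof}

For $c\in\R$ let $\rho^c$ be a flow on the injective II$_\infty$ factor $R_{0,1}$ with $\mathrm{Tr}\circ\rho_t^c=e^{ct}\,\mathrm{Tr}$.

\begin{cor}\label{lambda}
Let $M$ be injective of type II$_\infty$ or III$_\lambda$, $0<\lambda<1$. Let $\alpha$ be an extendable \en-semigroup on $M$ whose relative commutants are not of type I. Up to cocycle conjugacy, the extendable \en-semigroups on $M$ with the same tensor semiflow as $\alpha$ are exactly the semigroups $\alpha\ot\rho^c$, $c\in\R$.
\end{cor}

\begin{proof}
Each $\alpha\ot\rho^c$ acts on $M\ot R_{0,1}\cong M$ and has the semiflow of $\alpha$. Conversely, let $\beta$ and $\kappa$ be given. Connes' invariant $\Sigma=T(M)$ equals $\R$ or $(2\pi/\log\lambda)\Z$, and $T(A_t)\supseteq\Sigma$. So we can equip $M$ and each $A_t$ with a faithful normal semifinite weight whose modular group is trivial on $\Sigma$. Transport these weights by $\kappa$, use the trace on $R_{0,1}$, and use product weights on tensor products.

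For an isomorphism $\pi:(P,\varphi)\to(Q,\psi)$ of factors with such weights, the Connes cocycle $(D(\psi\circ\pi):D\varphi)_r$, $r\in\Sigma$, is scalar. It defines an element $m(\pi)$ of the dual group $\R/\Sigma^\perp$. The number $m$ is additive under composition and under tensor products. On $\Aut(M)$ it is the module, up to sign, and is continuous \cite{CT}.

By (\ref{gammacoc}) and Lemma \ref{compare}, $t\mapsto m(\gamma_t)=m(\theta_t^\beta)-m(\theta_t^\alpha)$ is additive and Borel. So it equals $ct$ for some $c\in\R$. For $\alpha'=\alpha\ot\rho^c$ we have $\theta_t^{\alpha'}=\theta_t^\alpha\ot\rho_t^c$, and hence $m(\theta_t^{\alpha'})=m(\theta_t^\beta)$. For any isomorphism $\Theta:M\ot R_{0,1}\to M$, the automorphism $\theta_t^\beta(\kappa\ot\Theta)(\theta_t^{\alpha'})^{-1}\Theta^{-1}$ therefore has trivial module. This is (\ref{modcond}) for $\alpha'$ and $\beta$.
\end{proof}

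\begin{rem}\label{typeI}
Type I relative commutants must be excluded. Let $\vartheta$ be an \en-semigroup on $B(K)$, and let $\rho$ be a flow on the injective III$_1$ factor with $\rho_1$ outer. Then $\vartheta\ot\id$ and $\vartheta\ot\rho$ have the same tensor semiflow. Consider the property that some nonzero $v\in M$ satisfies $\alpha_1(x)v=vx$ for all $x\in M$. It is invariant under cocycle conjugacy and holds for $\vartheta\ot\id$. It fails for $\vartheta\ot\rho$, since a slice of $v$ would make $\rho_1$ inner.
\end{rem}

\section{\en-semigroups with a given semiflow}

If a tensor semiflow has an invariant product state which is faithful and normal on each $A_t$, then its GNS representation gives an \en-semigroup. In general there is no such state, as the type III product systems show. We construct instead a state which is quasi-invariant.

\begin{thm}\label{exist}
Every tensor semiflow $(A_t,\alpha)$ is the semiflow of an extendable \en-semigroup on a factor $M=\bigvee_tA_t$.
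\end{thm}

\begin{proof}
Fix a state $\psi$ on $\A$ which is faithful and normal on each $A_t$, for instance an infinite product of copies of a faithful normal state on $A_1$. A \emph{partition} is a sequence $c=(c_1<c_2<\cdots)$ of positive numbers tending to infinity; we put $c_0=0$. It defines a product state $\Phi_c$ on $\A$ by
$$\Phi_c\big(x_0\alpha_{c_1}(x_1)\cdots\alpha_{c_n}(x_n)\big)=\psi(x_0)\cdots\psi(x_n),\qquad x_k\in A_{c_{k+1}-c_k}.$$
The von Neumann algebra $M_c$ of its GNS representation is an infinite tensor product, on which $\Phi_c$ is faithful.

The map $c\mapsto\Phi_c|_{A_T}\in(A_T)_*$ is Borel. Indeed, this functional is determined by its values on products as above, with the last interval cut off at $T$ and the $x_k$ taken from Lemma \ref{sections}. So the map has Borel graph, as in Lemma \ref{compare}.

For a state $\Psi$ on $\A$, call a bounded sequence $(x_n)$ in $\A$ \emph{$\Psi$-null} if $\Psi(x_n^*x_n)\to0$. We record three facts.
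\begin{itemize}
\item[(a)] The $\Phi_c$-null sequences are those tending strongly to $0$ in $M_c$. They are stable under right multiplication by $\A$, and every faithful normal state of $M_c$ has the same null sequences.
\item[(b)] Partitions which agree, as sets, beyond some point give the same algebra $M_c$, and so the same null sequences. Let $c-t$ be the partition formed by the positive numbers among the $c_k-t$. Then $(\alpha_t(x_n))$ is $\Phi_c$-null if and only if $(x_n)$ is $\Phi_{c-t}$-null.
\item[(c)] Let $\Psi=\E\Psi_c$ be the mean of a random state. A sequence is $\Psi$-null if and only if each of its subsequences has a further subsequence which is almost surely $\Psi_c$-null.
\end{itemize}
The second part of (b) holds because $\Phi_c\circ\alpha_t$ and $\Phi_{c-t}$ differ only in the faithful state used on the first tensor factor. Fact (c) is the usual description of convergence in probability.

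Now let the $c_k$, $k\geq1$, be independent and uniformly distributed on $(2^k,2^{k+1})$, and put $\Phi=\E\Phi_c$. This state is faithful and normal on each $A_t$. Its GNS space is separable; let $M\supseteq\A$ be the von Neumann algebra generated in it. By (a) and (c), $\Phi$-null sequences are stable under right multiplication by $\A$. So they are exactly the bounded sequences tending strongly to $0$ in $M$. By Kaplansky's theorem, $\Phi$ is faithful on $M$.

\emph{Step 1: $\alpha$ extends to $M$.} Fix a bounded sequence, and let $\mathcal E$ be the Borel set of partitions $c$ for which it is $\Phi_c$-null. By (b), membership in $\mathcal E$ is unaffected by deleting finitely many points. The laws of $(c_k)_{k\ge n}$ and $(c_k-t)_{k\ge n}$ differ in total variation by at most $\sum_{k\ge n}t2^{-k}$. Letting $n\to\infty$ gives $\mathbb P(c\in\mathcal E)=\mathbb P(c-t\in\mathcal E)$.

With (b) and (c), this shows that $(x_n)$ is $\Phi$-null if and only if $(\alpha_t(x_n))$ is. Hence $\alpha_t$ extends to an injective normal endomorphism of $M$. The map $t\mapsto\alpha_t(x)$ is continuous for $x\in\A$, hence Borel for $x\in M$. By Lemma \ref{cont} the extended semigroup is continuous.

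\emph{Step 2: $M=A_t\ot\alpha_t(M)$.} Let $\Psi_c$ be the product of $\psi|_{A_t}$ and $\Phi_c|_{\alpha_t(\A)}$. It is a faithful normal state of $M_c$, since $A_t$ is a tensor factor of $M_c$ whose complement is generated by $\alpha_t(\A)$. By (a) and (c), the state $\Psi=\E\Psi_c$ has the same null sequences as $\Phi$. So $\Psi$ extends to a faithful normal state of $M$. It is a product state on the commuting algebras $A_t$ and $\alpha_t(M)$, which generate $M$. Its GNS representation therefore identifies $M$ with $A_t\ot\alpha_t(M)$.

\emph{Step 3: $M$ is a factor.} Let $x\in A_{2^k}$ and $y\in\alpha_{2^{k+1}}(\A)$. Since $2^k<c_k<2^{k+1}$, we have $\Phi_c(xy)=\Phi_c(x)\Phi_c(y)$. The first factor depends only on $c_1,\dots,c_{k-1}$, and the second only on $c_k,c_{k+1},\dots$. Hence $\Phi(xy)=\Phi(x)\Phi(y)$. By Step 2, a central element $z$ lies in every $\alpha_t(M)$. So $\Phi(xz)=\Phi(x)\Phi(z)$ for all $x\in\A$, and $z$ is a scalar.

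Steps 2 and 3 give $\alpha_t(M)'\cap M=A_t$, and $\alpha$ is extendable by Proposition \ref{split}.
\end{proof}

\begin{thm}\label{bij}
Passing to the tensor semiflow gives a bijection between
\begin{itemize}
\item[(i)] cocycle conjugacy classes of extendable \en-semigroups on the injective III$_1$ factor whose relative commutants are not of type I, and
\item[(ii)] isomorphism classes of tensor semiflows of injective factors not of type I.
\end{itemize}
\end{thm}

\begin{proof}
The map is injective by Corollary \ref{three1}. If the $A_t$ are injective, so is the factor $M$ of Theorem \ref{exist}. Tensoring with the trivial flow on the injective III$_1$ factor gives a semigroup as in (i) with the same semiflow.
\end{proof}

\section{Toeplitz CCR flows}

Let $\mathsf K=L^2((0,\infty),\C^d)$ with $d<\infty$, and let $T_t$ be the right shift on $\mathsf K$. By a \emph{symbol} we mean a bounded measurable function $a:\R\to M_d(\C)$ with $a\ge1+\varepsilon$ for some $\varepsilon>0$. Let $A$ be the compression to $\mathsf K$ of the Fourier multiplier by $a$, so that $T_t^*AT_t=A$.

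The quasi-free state $w_f\mapsto e^{-\frac12\ip f{Af}}$ on the CCR algebra of $\mathsf K$ generates an injective type III factor $M_a$, with Weyl unitaries $W_a(f)$. The Toeplitz CCR flow of \cite[Section 7]{MS2} is the \en-semigroup on $M_a$ given by
$$\alpha_t^a(W_a(f))=W_a(T_tf).$$
For constant symbols $R$ and $R'$, it is proved in \cite[Section 8]{MS2} that $\alpha^R$ and $\alpha^{R'}$ are cocycle conjugate if and only if $R$ and $R'$ are unitarily equivalent.

Say that $a$ has \emph{mean} $R\in M_d(\C)$ if $a-R$ is square integrable. In that case $R$ is again a symbol.

\begin{prop}\label{toep}
If $a$ has mean $R$, then $\alpha^a$ is extendable, and its tensor semiflow is isomorphic to that of $\alpha^R$. The relative commutants are of type III.
\end{prop}

\begin{proof}
Let $P$ be the projection of $\mathsf K$ onto $L^2((0,t),\C^d)$, and put $A'=PRP+T_tAT_t^*$. The operator $P(A-R)$ has a kernel $k(x-y)$, $0<x<t$, with $k$ square integrable, so it is Hilbert--Schmidt. Since $R$ commutes with $P$ and $T_tAT_t^*=(1-P)A(1-P)$, the difference $A-A'$ is Hilbert--Schmidt too. As $A,A'\ge1+\varepsilon$, so are the differences $\sqrt{A\pm1}-\sqrt{A'\pm1}$. By the criterion of Araki and Yamagami \cite{AY}, the quasi-free states given by $A$ and $A'$ are quasi-equivalent.

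The state given by $A'$ is a product state. So, with $N_t=\{W_R(f):f\in P\mathsf K\}''$, there is an isomorphism
$$N_t\ot M_a\to M_a,\qquad W_R(f)\ot W_a(g)\mapsto W_a(f+T_tg).$$
The algebra $N_t$ is a type III factor, isomorphic to $M_R$. Hence $\alpha^a$ is extendable by Proposition \ref{split}, and the maps $W_R(f)\mapsto W_a(f)$ give the isomorphism of semiflows.
\end{proof}

\begin{thm}\label{toepthm}
Let $a$ and $a'$ be symbols with means $R$ and $R'$, and suppose $M_a$ and $M_{a'}$ are of type III$_1$. Then $\alpha^a$ and $\alpha^{a'}$ are cocycle conjugate if and only if $R$ and $R'$ are unitarily equivalent. Moreover $\alpha^a$ is cocycle conjugate to the tensor product of $\alpha^R$ with the trivial flow on the injective III$_1$ factor.
\end{thm}

\begin{proof}
The last assertion and the `if' part follow from Proposition \ref{toep} and Corollary \ref{three1}. Conversely, if $\alpha^a$ and $\alpha^{a'}$ are cocycle conjugate, then $\alpha^R$ and $\alpha^{R'}$ have isomorphic semiflows. Choose a constant $2\times2$ symbol $R_0$ with $M_{R_0}$ of type III$_1$, as in \cite[Section 7]{MS2}. Then $\alpha^{R\oplus R_0}=\alpha^R\ot\alpha^{R_0}$ and $\alpha^{R'\oplus R_0}$ act on III$_1$ factors and have isomorphic semiflows. They are cocycle conjugate by Corollary \ref{three1}. By the result quoted above, $R\oplus R_0$ and $R'\oplus R_0$ are unitarily equivalent, and hence so are $R$ and $R'$.
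\end{proof}

\begin{rem}
The type III$_1$ hypothesis holds whenever $M_R$ is of type III$_1$, because $M_a\cong N_t\ot M_a$. It also holds for every scalar symbol which is not almost everywhere constant. In that case the spectrum of $A$ is a nondegenerate interval \cite{HW}, and $M_a$ is of type III$_1$ by \cite[Section 12]{AW}. Thus the Toeplitz CCR flows with non-constant scalar symbols in $\R+L^2(\R)$ are classified by a single number, the mean of the symbol.

For Toeplitz CAR flows on type I factors, invariance under square integrable perturbations of the symbol was proved by Izumi and Srinivasan \cite{IS}. There Arveson's uniqueness theorem is available. Corollary \ref{three1} takes its place here.
\end{rem}

\end{document}
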